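\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}[section]
\newtheorem{qst}[mainthm]{Question}
\newtheorem{prp}[mainthm]{Proposition}
\newtheorem{lem}[mainthm]{Lemma}
\newtheorem{cor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[mainthm]{Example}
\newtheorem{ipg}[mainthm]{}
\numberwithin{equation}{mainthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\II}{\operatorname{I}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\td}{\widetilde{\partial}}
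\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Bass numbers of a monomial ring never decrease}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a quotient of a Gorenstein local ring by monomials in a regular sequence. Assume that $R$ is not Gorenstein, and let $d$ be its depth. We prove that each difference $\mu^{d+i}(R)-\mu^{d+i-1}(R)$ of consecutive Bass numbers is at least the Fibonacci number of index $i-2$. Thus the Bass sequence never decreases, and it increases at every step except, possibly, the second. The exception does occur, but not for Cohen--Macaulay rings. The growth is termwise exponential, and the golden ratio is the least possible growth rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$ and depth $d$. The \emph{Bass number} $\mu^i(R)=\rank_k\Ext^i_R(k,R)$ counts the copies of the injective envelope of $k$ in degree $i$ of the minimal injective resolution of $R$. A Gorenstein ring has a single non-zero Bass number. For every other ring, all the numbers $\mu^i(R)$ with $i\ge d$ are non-zero.

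Following Huneke, Jorgensen and Leuschke \cite{JL} asked whether these numbers grow exponentially when $R$ is Cohen--Macaulay and not Gorenstein. They also asked whether $\mu^{d+1}(R)>\mu^d(R)$ holds for such rings. Christensen, Striuli, and Veliche \cite[(1.3)]{CSV} dropped the Cohen--Macaulay hypothesis and asked for more.

\begin{qst}\label{qst}
Suppose that $R$ is not Gorenstein. Is the growth of $\{\mu^i(R)\}_{i\ge d}$ exponential? Can the sequence decrease? Does it increase from some step on, and which step is that?
\end{qst}

They gave answers for Golod rings, fiber products, Teter rings, and rings with radical cube zero. Avramov \cite[thm.~4.1]{Av} did so for rings of embedding codepth at most $3$. Recently Lyle \cite{Ly} proved exponential growth for all non-Gorenstein local rings. His estimates yield $\mu^{i+q}(R)>2\mu^i(R)$ for some $q$ that depends on $R$, but they do not show that $\mu^{i+1}(R)\ge\mu^i(R)$. Nor can one appeal to a general theorem on free resolutions, as the Betti numbers of a module need not be eventually non-decreasing \cite{TP}.

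The closest precursor of this paper is work of Kimura \cite[thm.~1.5]{Ki}. For Cohen--Macaulay quotients of Gorenstein rings by monomials in a regular sequence, he answers both questions of Jorgensen and Leuschke. That is, he establishes exponential growth and the first inequality $\mu^{d+1}(R)>\mu^d(R)$.
\begin{equation*}
*\,*\,*
\end{equation*}
We answer all parts of Question~\ref{qst} for monomial rings, with no assumption on the depth, the codepth, or the characteristic. Let $f_i$ denote the Fibonacci numbers, indexed so that $f_{-1}=1$, $f_0=0$, and $f_1=1$.

\begin{mainthm}\label{main}
Let $Q$ be a Gorenstein local ring, and let $R$ be a quotient of $Q$ by an ideal generated by monomials in a $Q$-regular sequence. Assume that $R$ is not Gorenstein and set $d=\depth R$.
\begin{enumerate}
\item[(a)] For every $i\ge1$ one has
\[
\mu^{d+i}(R)-\mu^{d+i-1}(R)\ \ge\ f_{i-2}.
\]
In particular, the sequence $\{\mu^i(R)\}_{i\ge d}$ is non-decreasing, and the only possible equality between consecutive terms is $\mu^{d+1}(R)=\mu^{d+2}(R)$.
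\item[(b)] If $R$ is Cohen--Macaulay, then the sequence is increasing.
\item[(c)] The growth is termwise exponential: there is a real number $A>1$ such that $\mu^{i+1}(R)\ge A\mu^i(R)$ holds for all $i\gg0$.
\end{enumerate}
\end{mainthm}

The theorem covers all Stanley--Reisner rings and all artinian monomial algebras. Adding up the inequalities in (a), one gets
\[
\mu^{d+i}(R)\ \ge\ \mu^d(R)+f_i\qquad\text{for all } i\ge0,
\]
so the exponential growth rate is at least the golden ratio. An example from \cite[(1.4) and (2.10)]{CSV} shows that neither this rate nor the exception in (a) can be improved.

\begin{exa}
The ring $k[\![x,y]\!]/(x^2,xy)$ has $\mu^0=1$ and $\mu^i=2f_i$ for $i\ge1$. Equality holds in (a) for $i=1$ and $i=2$. For larger $i$, the left-hand side is exactly twice the right-hand side.
\end{exa}

Part (a) also holds over an arbitrary local ring $Q$, provided that the monomials define a non-Gorenstein algebra over the residue field; see Corollary~\ref{anyQ}. Our methods do, however, depend on monomials. They fall short of an answer to Question~\ref{qst} for arbitrary local rings, and they do not decide whether $\mu^{d+1}(R)>\mu^d(R)$ holds for every non-Gorenstein Cohen--Macaulay ring.
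\begin{equation*}
*\,*\,*
\end{equation*}
The Appendix reduces the Main Theorem to Stanley--Reisner rings, and Section~\ref{sec:SR} fixes notation for them. The Bass numbers are then the ranks in the minimal free resolution of a dualizing complex. In Section~\ref{sec:one} we split this resolution according to the degree in one variable. This shows that certain operators, of the kind introduced by Eisenbud \cite{Ei}, are surjective. The series that appear there are familiar from the theory of Golod homomorphisms \cite{Le}.

The central point is in Section~\ref{sec:lift}. Lift the differential to the polynomial ring and discard the generators of multidegree zero. Then the resulting matrices have linearly independent rows, so they have at least as many columns as rows. Section~\ref{sec:bass} shows that the remaining generators cannot spoil this inequality.

\section{Stanley--Reisner rings}\label{sec:SR}

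In Sections \ref{sec:SR}--\ref{sec:bass}, $\Delta$ is a simplicial complex with finite vertex set $V$, and every singleton in $V$ is a face. We write $\cN$ for the set of minimal non-faces and put
\[
S=k[x_u\mid u\in V],\qquad I=(x_\sigma\mid\sigma\in\cN),\qquad R=S/I,
\]
where $x_\sigma=\prod_{u\in\sigma}x_u$. Modules and maps are $\ZZ^V$-graded, and a subset of $V$ is identified with its indicator vector. Depth and Bass numbers of $R$ are taken at the homogeneous maximal ideal. Coefficientwise inequality of power series is denoted by $\succcurlyeq$.

\begin{ipg}
For $u\in V$ set $\cN_u=\{\sigma\in\cN\mid u\in\sigma\}$. We say that $\Delta$ is \emph{covered} if no set $\cN_u$ is empty.

For $U\subseteq V$ and a module $M$, set $M\res U=\bigoplus_{\alpha\in\NN^U}M_\alpha$. This defines an exact functor to modules over $R\res U$, the Stanley--Reisner ring of the subcomplex induced on $U$. For a face $\tau$, the ring $R\res\tau$ is the polynomial ring $k[\tau]=k[x_u\mid u\in\tau]$.

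Following Yanagawa \cite{Ya}, a finitely generated $\NN^V$-graded module $M$ is \emph{squarefree} if $x_u\colon M_\alpha\to M_{\alpha+u}$ is bijective whenever $\alpha_u\ge1$. Kernels and cokernels of maps between squarefree modules are squarefree. The Krull dimension of such a module is the largest size of a set $\beta\subseteq V$ with $M_\beta\ne0$. For a face $\tau$, the rank of $M\res\tau$ over $k[\tau]$ is $\rank_kM_\tau$. A bounded complex is called squarefree if its homology modules are squarefree.
\end{ipg}

\begin{ipg}\label{based}
A \emph{based complex} is a minimal, bounded below complex $F$ of finitely generated free $R$-modules, together with homogeneous bases whose multidegrees lie in $\NN^V$. The minimal free resolution of a squarefree complex is of this kind. Set
\[
\beta_n(F)=\rank F_n\qquad\text{and}\qquad \PP_F(t)=\sum_n\beta_n(F)t^n.
\]
The complex $F\res U$ is a based complex over $R\res U$. Its basis consists of the basis elements of $F$ with multidegree in $\NN^U$.

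A non-zero entry of the differential $\partial$, in column $b$ and row $b'$, is a scalar multiple of the monomial of multidegree $\deg b-\deg b'$. Let $\td$ be the matrix over $S$ with the same entries. The entries of $\td^2$ belong to $I$. For $\sigma\in\cN$, the coefficients of $x_\sigma$ in $\td^2$ form a $k$-linear map
\[
\chi_\sigma\colon (k\otimes_RF_{n+2})_{\alpha+\sigma}\longrightarrow(k\otimes_RF_n)_\alpha .
\]
We call $F$ \emph{full} if this map is surjective for every $n$, every $\sigma\in\cN$, and every $\alpha$ whose support meets $\sigma$.
\end{ipg}

\begin{ipg}\label{dual}
Let $D$ be the complex with $D_i=\bigoplus_{\gamma\in\Delta,\,|\gamma|=i}k[\gamma]$ whose differential is made from the projections $k[\gamma]\to k[\gamma\setminus w]$, with the simplicial signs. It is the $\NN^V$-graded part of the graded dual of the \v{C}ech complex of $R$. By local duality and Hochster's description of local cohomology, it represents the dualizing complex $\mathbf{R}\mathrm{Hom}_S(R,S(-V))[\,|V|\,]$; see \cite[secs.~5.3 and 5.7]{BH}. Thus, if $F$ is the minimal free resolution of $D$, then one has
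\[
\mu^n(R)=\beta_n(F)\quad\text{for all } n\qquad\text{and}\qquad \inf\HH(D)=\depth R.
\]

The complex $D$ is squarefree. In multidegree $\beta\subseteq V$ it has a basis element $[\gamma]$ for each face $\gamma\supseteq\beta$. Multiplication by $x_v$ preserves $[\gamma]$ if $v\in\gamma$ and kills it otherwise. The first three facts below can be read off from this description.
\begin{enumerate}
\item One has $\HH_i(D)_\beta=0$ for $i<|\beta|$, and also for $i=|\beta|$ unless $\beta$ is a facet. In particular, $\dim\HH_i(D)\le i$. If $\beta$ is a facet, then $\HH(D)_\beta$ is a single copy of $k$ in degree $|\beta|$. If $\beta$ is not a face, then $\HH(D)_\beta=0$.
\item If $\beta\cup v$ is the only face that properly contains $\beta$, then $\HH(D)_\beta=0$.
\item If $\beta\cup u$ and $\beta\cup v$ are distinct faces of size $i=|\beta|+1$, then the map $x_v\colon\HH_i(D)_\beta\to\HH_i(D)_{\beta+v}$ is surjective. Indeed, one of the chains $[\beta\cup v]\pm[\beta\cup u]$ is a cycle.
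\item If $\Tor^S(D,k)_\alpha\ne0$, then $\alpha$ is the complement in $V$ of a union of minimal non-faces. This follows by dualizing the Taylor resolution of $R$.
\end{enumerate}
\end{ipg}

\section{One variable at a time}\label{sec:one}

The purpose of this section is to show that the minimal free resolution of a squarefree complex is full. Along the way we compute the part of the resolution that involves a given variable.

\begin{ipg}\label{vertex}
Fix a vertex $v$ with $\cN_v\ne\varnothing$. Set $x=x_v$ and $R'=R\res{V\setminus v}$. Let $J\subset R'$ be the ideal minimally generated by the monomials $x_{\sigma\setminus v}$ with $\sigma\in\cN_v$. One has $R=R'[x]/(xJ)$.

Let $F$ be a based complex. Write $F_{[j]}$ for its component of degree $j$ in the variable $x$. Write $F^{(j)}$ for the free $R'$-module on the basis elements of degree $j$ in $x$. As $R'$-modules,
\[
F_{[j]}=F^{(j)}\oplus\bigoplus_{i<j}x^{j-i}\bigl(F^{(i)}/JF^{(i)}\bigr).
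\]
The part $\partial_0$ of $\partial$ that does not involve $x$ makes each $F^{(j)}$ a based complex over $R'$. There are exact sequences of complexes of $R'$-modules
\begin{equation}\label{four}
0\to JF^{(j)}\to F_{[j]}\xrightarrow{\ x\ }F_{[j+1]}\to F^{(j+1)}\to0,
\end{equation}
and one has $F_{[0]}=F^{(0)}$.

If $F$ is full, then each $F^{(j)}$ is full over $R'$. Indeed, if $v\notin\sigma$, then every multidegree between $\alpha$ and $\alpha+\sigma$ has the same $v$-coordinate as $\alpha$. Hence the operator $\chi_\sigma$ on $F^{(j)}$ is the restriction of the one on $F$.
\end{ipg}

\begin{prp}\label{tower}
Let $F$ be the minimal free resolution of a squarefree complex. Then $F$ is full. Moreover, with the notation from {\rm\ref{vertex}} one has
\[
\PP_F(t)=\PP_{F^{(0)}}(t)+\frac{\PP_{F^{(1)}}(t)}{1-t^2\PP_J(t)},
\]
where $\PP_J(t)$ is the Poincar\'e series of the $R'$-module $J$.
\end{prp}

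\begin{proof}
Let $\bar\partial$ be the image of $\td$ over $R'[x]$. One has $\bar\partial^2=x\theta$, where $\theta$ has entries in $JR'[x]$. As $x$ is regular on $R'[x]$, the matrices $\theta$ and $\bar\partial$ commute. Reduction modulo $x$ yields chain maps
\[
\theta_0\colon F^{(j+1)}\longrightarrow JF^{(j)}
\]
that lower the homological degree by $2$.

We claim that $\theta_0$ is a quasi-isomorphism for $j\ge1$. The homology of $F$ is squarefree, so the middle map in \eqref{four} is a quasi-isomorphism. Let $B$ be its image. Then $\HH(B)$ is the direct sum of the image of $\HH(F_{[j]})$ and the kernel of $\HH(B)\to\HH(F_{[j+1]})$. It follows that the composite of connecting maps
\[
\HH_{n+2}(F^{(j+1)})\to\HH_{n+1}(B)\to\HH_n(JF^{(j)})
\]
is bijective. If $b$ is a cycle in $F^{(j+1)}$, then $\bar\partial b=xy$ for some $y$, and $\bar\partial y=\theta b$. The image of $\theta b$ in $F$ is $\theta_0b$. Thus the composite is the map induced by $\theta_0$, and the claim follows.

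Let $G$ be the minimal free resolution of $J$ over $R'$. Then $G\otimes_{R'}F^{(j)}$ is the minimal free resolution of $JF^{(j)}$. By the claim, one has $\PP_{F^{(j+1)}}=t^2\PP_J\PP_{F^{(j)}}$ for $j\ge1$. Summation over $j$ gives the formula.

To prove that $F$ is full, let $\sigma\in\cN$ and $\alpha$ be given, and choose $v\in\sigma$ with $j=\alpha_v\ge1$. Let $\lambda\colon J\to k$ be the $R'$-linear map that reads off the coefficient of the minimal generator $x_{\sigma\setminus v}$. The composite
\[
F^{(j+1)}\xrightarrow{\ \theta_0\ }J\otimes_{R'}F^{(j)}\xrightarrow{\ \lambda\otimes1\ }k\otimes_{R'}F^{(j)}
\]
induces $\chi_\sigma$. The augmentation $G\otimes_{R'}F^{(j)}\to J\otimes_{R'}F^{(j)}$ is surjective, and it factors through $\theta_0$ up to homotopy. Homotopic maps from a minimal complex to $k\otimes_{R'}F^{(j)}$ are equal. Hence the displayed composite is surjective, and so is $\chi_\sigma$ in multidegree $\alpha$.
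\end{proof}

\section{Lifted differentials}\label{sec:lift}

The next result turns fullness into a comparison of consecutive Betti numbers. In Section~\ref{sec:bass} it is applied to three different complexes.

\begin{prp}\label{key}
Assume that $\Delta$ is covered, and let $F$ be a full based complex. For every face $\tau$ and every $n$ one has
\[
\beta_n(F)-\beta_{n-1}(F)\ \ge\ \rank\Ker\bigl(\partial_n^{F\res\tau}\bigr)-\rank\HH_{n-1}(F\res\tau),
\]
where the ranks are taken over $k[\tau]$. If no basis element of $F$ has multidegree $0$, then $\beta_n(F)\ge\beta_{n-1}(F)$ holds for every $n$.
\end{prp}

\begin{proof}
Let $A_n$ be the submatrix of $\td_n$ whose rows and columns correspond to the basis elements of non-zero multidegree. We first show that the rows of $A_n$ are linearly independent over $S$.

List the minimal non-faces as $\sigma_1,\dots,\sigma_r$. Define the \emph{stage} of $\alpha\in\NN^V\setminus\{0\}$ to be the least $j$ with $\supp\alpha\subseteq\sigma_1\cup\dots\cup\sigma_j$; it exists as $\Delta$ is covered. The stage is monotone in $\alpha$. If $\alpha$ has stage $j$, then its support meets $\sigma_j$, and $\alpha+\sigma_j$ also has stage $j$.

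By monotonicity, $A_n$ is block triangular with a diagonal block $A^j_n$ for each stage, and $A^j_nA^j_{n+1}$ is the corresponding block of $\td^2$. Set the variables outside $\sigma_j$ equal to zero. The ideal $I$ then becomes $(x_{\sigma_j})$, so the product $A^j_nA^j_{n+1}$ becomes $x_{\sigma_j}\psi$ for a homogeneous matrix $\psi$. The constant term of $\psi$ is the stage $j$ block of $\chi_{\sigma_j}$, which is surjective as $F$ is full. By Nakayama's lemma $\psi$ is surjective. Thus the rows of $A^j_n$ are linearly independent after the specialization, and hence before it. The same then holds for $A_n$.

Let $z_n$ be the number of basis elements of $F_n$ that have multidegree $0$. We have shown that
\begin{equation}\label{nullity}
\beta_n(F)-\beta_{n-1}(F)=z_n-z_{n-1}+\rank_S\Ker A_n.
\end{equation}
This proves the last assertion.

Let $K$ be the field of fractions of $k[\tau]$ and set $E=K\otimes_{k[\tau]}F\res\tau$. The basis elements of multidegree $0$ span a subcomplex $E^0$ with zero differential. The differential of $E/E^0$ consists of the columns of $A_n$ with multidegree in $\NN^\tau$, with some zero rows omitted. Therefore one has
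\begin{align*}
z_n+\rank_S\Ker A_n&\ge\dim_K\partial_n^{-1}(E^0_{n-1})\\
&=\dim_K\Ker\partial^E_n+\dim_K\bigl(E^0_{n-1}\cap\partial_n(E_n)\bigr)\\
&\ge\dim_K\Ker\partial^E_n+z_{n-1}-\dim_K\HH_{n-1}(E).
\end{align*}
The last inequality holds as $E^0_{n-1}$ consists of cycles. Now apply \eqref{nullity}.
\end{proof}

\begin{cor}\label{ideal}
If $\Delta$ is covered, then every non-zero proper ideal $J$ of $R$ that is generated by squarefree monomials satisfies $\PP_J(t)\succcurlyeq1/(1-t)$.
\end{cor}

\begin{proof}
The module $J$ is squarefree and $J_0=0$. By Propositions \ref{tower} and \ref{key}, its Betti numbers are non-decreasing.
\end{proof}

\section{Bass numbers}\label{sec:bass}

In this section we prove the Main Theorem. By Lemma~\ref{reduce} we may assume that $R$ is a non-Gorenstein Stanley--Reisner ring and that \emph{the sets $\cN_u$ are non-empty and pairwise distinct}. Let $F$ be the minimal free resolution of $D$. Set
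\[
d=\depth R\qquad\text{and}\qquad c_n=\mu^n(R)-\mu^{n-1}(R).
\]

\begin{ipg}\label{minimal}
Call a vertex $v$ \emph{minimal} if $\cN_v$ is minimal, under inclusion, among the sets $\cN_u$. Let $v$ be minimal, and let $\Delta'$ be the subcomplex induced on $V\setminus v$. For $u\ne v$ one has $\cN_u\not\subseteq\cN_v$, so $\Delta'$ is covered. Adopt the notation from \ref{vertex} and set
\[
X=F^{(1)},\qquad h(t)=(1-t)\PP_X(t),\qquad e(t)=\frac1{1-t^2\PP_J(t)}.
\]
Denote the coefficients of these series by $h_n$ and $e_n$. Corollary~\ref{ideal}, applied to $\Delta'$, gives
\begin{equation}\label{fib}
e(t)\succcurlyeq\frac{1-t}{1-t-t^2}=\sum_{j\ge0}f_{j-1}t^j.
\end{equation}
From \eqref{four} one gets an exact sequence
\begin{equation}\label{cone}
0\to F^{(0)}/JF^{(0)}\xrightarrow{\ x\ }F_{[1]}\to X\to0.
\end{equation}
As $xJ=0$ and $x$ is injective on $\HH(F_{[1]})$, the ideal $J$ annihilates $\HH(F_{[1]})$. Hence $J^2$ annihilates $\HH(X)$.
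\end{ipg}

\begin{lem}\label{estimate}
Let $v$ be a minimal vertex and $\tau$ a facet of $\Delta'$. Set $\varepsilon=1$ if $\tau$ is a facet of $\Delta$, and set $\varepsilon=0$ otherwise. One has
\[
h(t)\succcurlyeq0\qquad\text{and}\qquad\sum_nc_nt^n\succcurlyeq h(t)e(t)-\varepsilon t^{|\tau|+1}.
\]
\end{lem}

\begin{proof}
The complexes $X$ and $F^{(0)}$ are full over $R'$, by Proposition~\ref{tower} and \ref{vertex}. Choose $\sigma\in\cN_v$ and let $\rho$ be the face $\sigma\setminus v$. Since $x_\rho$ is in $J$, the homology of $X\res\rho$ has rank $0$. Proposition~\ref{key} now yields $h(t)\succcurlyeq0$.

The rank of $\HH_n(F^{(0)}\res\tau)$ is $\rank_k\HH_n(D)_\tau$. By \ref{dual}(1) and (2), this number is $\varepsilon$ for $n=|\tau|$ and $0$ otherwise. Thus Proposition~\ref{key} gives
\[
(1-t)\PP_{F^{(0)}}(t)\succcurlyeq-\varepsilon t^{|\tau|+1}.
\]
It remains to multiply the formula in Proposition~\ref{tower} by $1-t$.
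\end{proof}

To use this estimate we need a minimal vertex for which $X$ starts early, and we must offset the negative term. The next two lemmas do this.

\begin{lem}\label{start}
Let $m$ be the least integer such that $F_m$ has a basis element of non-zero multidegree, and let $\alpha$ be such a multidegree. Then $m$ is $d$ or $d+1$, and $\alpha$ is a face of $\Delta$ that contains a minimal vertex.
\end{lem}

\begin{proof}
If $F_d$ and $F_{d+1}$ were generated in multidegree $0$, then $\partial_{d+1}$ would vanish and $\HH_d(D)$ would be free. As $\dim\HH_d(D)\le d$, the ring $R$ would be Cohen--Macaulay with a free canonical module, that is, Gorenstein. Thus $d\le m\le d+1$.

Let $G\subseteq F$ be the subcomplex generated by the basis elements of multidegree $0$; its differential is zero. The complex $C=F/G$ starts in degree $m$, and $\HH_m(C)$ has a minimal generator of multidegree $\alpha$. The exact sequence $\HH_m(D)\to\HH_m(C)\to G_{m-1}$ shows that $\supp\alpha$ is a face.

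Consider also the exact sequence
\[
\Tor^S_m(D,k)_\alpha\to\Tor^S_m(C,k)_\alpha\to\Tor^S_{m-1}(G,k)_\alpha.
\]
The middle term is non-zero. As $G_n=0$ for $n<m-1$, the right-hand term is $(k\otimes_RG_{m-1})_\alpha=0$. By \ref{dual}(4) it follows that $\alpha$ is the complement of a union of minimal non-faces. Choose $u\in\alpha$ and a minimal vertex $v$ with $\cN_v\subseteq\cN_u$. None of the non-faces in that union contains $u$, so none contains $v$. Hence $v$ is in $\alpha$.
\end{proof}

\begin{ipg}\label{choice}
Fix $m$ and $\alpha$ as in Lemma~\ref{start}, a minimal vertex $v\in\alpha$, and a facet $\tau$ of $\Delta'$ that contains $\alpha\setminus v$. Set $N=|\tau|$. The complexes $X$ and $X\res\tau$ both start in degree $m$. In particular, one has $h_m\ge1$.
\end{ipg}

\begin{lem}\label{offset}
If $\tau$ is a facet of $\Delta$ and $N\ge m$, then $h_{N+1}\ge1$.
\end{lem}

\begin{proof}
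Set $T=k[\tau]$, $E=F\res\tau$, and $Y=X\res\tau$. We first prove
\begin{equation}\label{dimbound}
\dim\HH_i(Y)\le i-2\qquad\text{whenever $i\le N$ and $\HH_i(Y)\ne0$.}
\end{equation}
Set $\bar E=T/(J\cap T)\otimes_TE$. By \eqref{cone} there is an exact sequence
\[
\HH_i(\bar E)\xrightarrow{\ x\ }\HH_i(F_{[1]}\res\tau)\to\HH_i(Y)\to\HH_{i-1}(\bar E).
\]
No proper subset of $\tau$ is a facet, so \ref{dual}(1) gives $\dim\HH_j(E)\le j-1$ for $j<N$. The support of $\HH_{i-1}(\bar E)$ lies in the union of the supports of the modules $\HH_j(E)$ with $j\le i-1$. Hence it has dimension at most $i-2$.

The cokernel of the first map is a quotient of the squarefree $T$-module whose component at $\beta\subseteq\tau$ is the cokernel of
\[
x\colon\HH_i(D)_\beta\to\HH_i(D)_{\beta+v}.
\]
Assume $|\beta|\ge i-1$. By \ref{dual}(1), the target vanishes unless $\beta\cup v$ is a facet of size $i$. In that case $\beta\ne\tau$, so $\beta\cup u$ is a face for some $u\in\tau\setminus\beta$, and the map is surjective by \ref{dual}(3). This squarefree module therefore has dimension at most $i-2$, which proves \eqref{dimbound}.

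Suppose that $\partial^Y_{N+1}$ is injective. The truncation $Y'=Y_{\le N+1}$ then has homology only in degrees $i\le N$, where it agrees with that of $Y$. Moreover, $\HH_m(Y')\ne0$ as $Y$ is minimal. Let $\mathfrak p$ be a minimal prime in the support of $\HH(Y')$, and set $a=\dim T/\mathfrak p$. The homology of $Y'_{\mathfrak p}$ has finite length, and by \eqref{dimbound} it lies in degrees at least $a+2$. The Auslander--Buchsbaum formula for complexes \cite{FI} yields
\[
\operatorname{pd}_{T_{\mathfrak p}}Y'_{\mathfrak p}=\depth T_{\mathfrak p}+\sup\HH(Y'_{\mathfrak p})\ge(N-a)+(a+2)=N+2,
\]
which is absurd. Thus $\Ker\partial^Y_{N+1}$ has positive rank.

Finally, $\tau\cup v$ is not a face, so $x_\tau$ is in $J$ and $\HH(Y)$ has rank $0$. Apply Proposition~\ref{key} to the full complex $X$ over $R'$.
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem]
Keep the choices made in \ref{choice}.

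(a): Let $n>m$. If $\varepsilon=0$ or $n\ne N+1$, then Lemma~\ref{estimate} gives $c_n\ge h_me_{n-m}$. In the remaining case, Lemmas \ref{estimate} and \ref{offset} give
\[
c_n\ge h_me_{n-m}+h_{N+1}-1\ge h_me_{n-m}.
\]
In view of \eqref{fib}, one has in either case
\begin{equation}\label{bound}
c_n\ge f_{n-m-1}\qquad\text{for all } n>m.
\end{equation}
As $m$ is $d$ or $d+1$, this proves $c_{d+i}\ge f_{i-2}$ for $i\ge2$.

It remains to prove $c_{d+1}\ge1$. If $R$ is Cohen--Macaulay, this follows from Kimura's theorem \cite[thm.~1.4]{Ki}: over a generically Gorenstein Cohen--Macaulay local ring that is not Gorenstein, the canonical module $\omega$ satisfies $\beta_1(\omega)>\beta_0(\omega)$.

Otherwise, choose a facet $\gamma$ with $|\gamma|>d$. At the corresponding minimal prime, $F$ has homology in degree $|\gamma|$ and nowhere else. Hence $\partial_{d+1}$ is surjective at that prime, and $c_{d+1}\ge0$. Suppose that $c_{d+1}=0$. Then $\partial_{d+1}$ is bijective at that prime, which forces $|\gamma|\ge d+2$. Its determinant is a non-zero non-unit in $k[\gamma]$, so the module $k[\gamma]\otimes_R\HH_d(D)$ has dimension $|\gamma|-1>d$. This contradicts \ref{dual}(1).

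(b): By (a) we need only show $c_{d+2}\ge1$. If $m=d$, then this follows from \eqref{bound}.

Assume $m=d+1$, so that $\omega=\HH_d(D)$ is generated in multidegree $0$. Then every facet $\rho$ of $\Delta'$ is a facet of $\Delta$. Indeed, if $\rho\cup v$ were a face, then it would be a facet, and $\omega_{\rho+v}$ would be non-zero. But $\omega_{\rho+v}=x\,\omega_\rho$, and $\omega_\rho=0$ by \ref{dual}(2). Consequently, $J$ is contained in no minimal prime of $R'$, and $X$ is exact at all these primes.

Suppose that $h_{d+2}=0$. Then $X_{d+2}\to X_{d+1}$ is given by a square matrix, whose determinant lies in no minimal prime of $R'$. By homogeneity and minimality, the determinant is a scalar multiple of a non-constant monomial. However, every variable is a zero-divisor in $R'$, as $\Delta'$ is covered. This contradiction shows that $h_{d+2}\ge1$. Since $N=d$, Lemma~\ref{estimate} yields $c_{d+2}\ge h_{d+2}\ge1$.

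(c): For a vertex $u$, let $s^u_n$ be the number of basis elements of $F_n$ whose multidegree has $u$ in its support. Let $w$ be any minimal vertex, and form $h(t)$ and $e(t)$ for $w$. Proposition~\ref{tower} gives $\sum_ns^w_nt^n=h(t)e(t)/(1-t)$. By Corollary~\ref{ideal} one has
\[
e(t)=1+t^2\PP_J(t)e(t)\succcurlyeq\frac{t^2e(t)}{1-t}.
\]
Hence Lemma~\ref{estimate} yields $c_n\ge s^w_{n-2}$ for $n>\dim R+1$.

Given any vertex $u$, choose a minimal vertex $w$ with $\cN_w\subseteq\cN_u$ and a non-face $\sigma\in\cN_w$. Then $\sigma$ contains both $u$ and $w$, and surjectivity of $\chi_\sigma$ implies $s^u_{n-4}\le s^w_{n-2}$. Beyond degree $\dim R$, the complex $F$ has no basis elements of multidegree $0$. For $n>\dim R+4$ we therefore get
\[
\mu^{n-4}(R)\le\sum_{u\in V}s^u_{n-4}\le|V|\,c_n.
\]
By \cite[thm.~2.2]{Ki}, the ratios of consecutive Betti numbers of a module of infinite projective dimension over a local ring are eventually bounded above. Applied to a high syzygy of $D$, this provides a number $b>0$ with $\mu^{n-1}(R)\le b\,\mu^{n-4}(R)$ for $n\gg0$. Thus one has
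\[
\mu^n(R)\ge\Bigl(1+\frac1{b\,|V|}\Bigr)\mu^{n-1}(R)\qquad\text{for } n\gg0.\qedhere
\]
\end{proof}

\appendix
\section{Change of rings}

Here we carry out the passage to Stanley--Reisner rings. For a local ring $R$, let $\II_R(t)=\sum_i\mu^i(R)t^i$ be its Bass series. Its \emph{Cohen--Macaulay defect} is $\dim R-\depth R$.

\begin{lem}\label{base}
Let $Q$ be a local ring with residue field $k$, and let $y_1,\dots,y_n$ be a $Q$-regular sequence in the maximal ideal. Let $g_1,\dots,g_r$ be non-constant monomials in variables $x_1,\dots,x_n$. Set
\[
R=Q/(g_1(y),\dots,g_r(y))\qquad\text{and}\qquad A=\bigl(k[x]/(g_1,\dots,g_r)\bigr)_{(x)}.
\]
Then $\II_R(t)=t^{-n}\II_Q(t)\II_A(t)$, and the Cohen--Macaulay defect of $R$ is the sum of the defects of $Q$ and $A$.
\end{lem}

\begin{proof}
Let $B$ be the localization of $Q[x]/(g_1,\dots,g_r)$ at the ideal generated by the variables and the maximal ideal of $Q$. It is flat over $Q$ with closed fiber $A$. Hence the defects add, and $\II_B=\II_Q\II_A$ holds by \cite{FT}.

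View $Q$ as a $Q[x]$-algebra via $x_i\mapsto y_i$. The Koszul homology of the sequence $x_1-y_1,\dots,x_n-y_n$ on $B$ is a localization of $\Tor^{Q[x]}(Q[x]/(g_1,\dots,g_r),Q)$. This is the homology of the Taylor complex on $g_1(y),\dots,g_r(y)$, which is acyclic by \cite{Ta}. The sequence is therefore $B$-regular, and the quotient is $R$. Thus $\II_B=t^n\II_R$, and $B$ and $R$ have the same defect.
\end{proof}

\begin{lem}\label{reduce}
Let $R$ be as in the Main Theorem. There is a simplicial complex, with the sets $\cN_u$ non-empty and pairwise distinct, whose Stanley--Reisner ring over $k$ has the same Cohen--Macaulay defect as $R$ and, up to a power of $t$, the same Bass series. In particular, that ring is not Gorenstein.
\end{lem}

\begin{proof}
As $Q$ is Gorenstein, Lemma~\ref{base} allows us to replace $R$ by $A$. This ring is a quotient of its polarization by a regular sequence. Hence some quotient of a polynomial ring by a squarefree monomial ideal has the required defect and Bass series. Choose one with the fewest variables.

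If a variable were a minimal generator of the ideal, or if it divided no minimal generator, then it could be omitted. Suppose that two variables $x_u$ and $x_v$ divide the same minimal generators. Then the generators are squarefree monomials in the regular sequence that consists of $x_ux_v$ and the other variables. Lemma~\ref{base}, applied to the localized polynomial ring, would again reduce the number of variables.
\end{proof}

\begin{cor}\label{anyQ}
Let $Q$, $R$, and $A$ be as in Lemma~{\rm\ref{base}} and set $d=\depth R$. If $A$ is not Gorenstein, then one has $\mu^{d+i}(R)-\mu^{d+i-1}(R)\ge f_{i-2}$ for all $i\ge1$.
\end{cor}

\begin{proof}
By the Main Theorem, $(1-t)\II_A(t)$ has non-negative coefficients. Hence Lemma~\ref{base} gives $(1-t)\II_R(t)\succcurlyeq t^{\depth Q-n}(1-t)\II_A(t)$. Both series have order $d$, so the inequalities for $A$ imply those for $R$.
\end{proof}

\end{document}
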